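\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{thmB}{THEOREM B}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\nor}{\trianglelefteq}

\begin{document}

\title[Picky elements of $p$-solvable groups]{A short proof of the picky conjecture for $p$-solvable groups and odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Picky elements, $p$-solvable groups, Glauberman correspondence, generic Jordan type}
\subjclass[2020]{Primary 20C15; Secondary 20C20}

\begin{abstract}
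Moret\'o, Navarro and Rizo proved the strong picky conjecture for $p$-solvable groups, $p$ odd, by means of the Dade--Turull correspondence. We give a short proof that needs only textbook character theory and Hilbert series. It includes an elementary proof of Dade's extension theorem for the Glauberman correspondence.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. A $p$-element of $G$ is called \emph{picky} if exactly one Sylow $p$-subgroup $P$ contains it. A conjecture of Moret\'o and Rizo (see \cite{Mo}) relates the values of the irreducible characters of $G$ at such an element to those of $\norm GP$. For $Y\subseteq G$, let $\Irr^Y(G)$ be the set of irreducible characters of $G$ that are not identically zero on $Y$. We give a short proof of the following.

\begin{thmA}
Let $p$ be an odd prime, let $G$ be a finite $p$-solvable group, let $P\in\Syl_p(G)$, and let $Y\subseteq P$ be a set of picky elements of $G$. Then there are a bijection $^*:\Irr^Y(G)\to\Irr^Y(\norm GP)$ and signs $\epsilon_\chi$ such that
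$$\chi(1)_p=\chi^*(1)_p\qquad\text{and}\qquad \chi(y)=\epsilon_\chi\,\chi^*(y)$$
for all $\chi\in\Irr^Y(G)$ and all $y\in Y$.
\end{thmA}

The case $Y=\{x\}$ is the main theorem of Moret\'o, Navarro and Rizo \cite{MNR}. There the sign is written $\epsilon_x$, but it must be allowed to depend on $\chi$. Indeed, if $G={\rm SL}_2(3)$, $p=3$ and $x$ has order $3$, then both $1$ and $-1$ are values of irreducible characters of $G$ at $x$, while the irreducible characters of $\norm GP\cong{\sf C}_6$ take only cube roots of unity there. A sign depending on $\chi$ is what the proof in \cite{MNR} gives, and it is how the result is quoted in \cite{Mo,S}. For general $Y$, Theorem A gives the strong global picky conjecture of \cite[Section 2]{Mo} for these groups.

The proof in \cite{MNR} and that of Souza's generalization to subnormalizers \cite{S} both rely on the relative Glauberman correspondence and on the Dade--Turull correspondence, together with Turull's control of fields of values \cite{T}. We use none of these. The difficult part of Theorem A is contained in the next statement, which holds for every prime and which we prove in full.

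\begin{thmB}
Let $K$ be a normal $p'$-subgroup and $P$ a $p$-subgroup of a finite group $G$. If $\theta\in\Irr(K)$ extends to $G$, then its $P$-Glauberman correspondent extends to a character of $\norm GP$ with $P$ in its kernel.
\end{thmB}

Theorem B is due to Dade \cite{D}; see also \cite{Pu,T,L}. The earlier proofs known to us go through the structure theory of endo-permutation modules. Ours counts the Jordan blocks of one generic nilpotent operator. Generic Jordan types come from \cite{W,FPS}, and Lemma \ref{jordan}(c) is a weak form of the tensor product formula in \cite{FPS}. The graded modules that we use are close to those in \cite{BP}. Treating the Glauberman correspondence through the permutation module $kK$ is an idea of Alperin \cite{A}. What we believe to be new is the use of these ideas to prove Theorem B.

The final induction follows \cite{MNR}, as does the observation that for odd $p$ one sign serves all picky elements. Lemmas \ref{picky}--\ref{clifford} are variants of elementary lemmas of that paper, and we include their proofs. For the status of the conjecture in other families of groups, see \cite{Mo}.

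\section{Preliminaries}

Our notation is that of \cite{Is}; in particular, $o(\chi)$ is the order of $\det\chi$. We freely use the Clifford and Gallagher correspondences \cite[6.11, 6.17]{Is}, and the following facts about $L\nor G$ and a $G$-invariant $\xi\in\Irr(L)$ \cite[8.16, 11.29, 11.31]{Is}.
\begin{itemize}
\item If $(|G:L|,|L|)=1$, then $\xi$ extends to $G$.
\item If $\chi\in\Irr(G|\xi)$, then $\chi(1)/\xi(1)$ divides $|G:L|$.
\item If for each prime $q$ the character $\xi$ extends to the preimage of a Sylow $q$-subgroup of $G/L$, then it extends to $G$.
\end{itemize}
We also need the ordinary Glauberman correspondence \cite[13.1, 13.6, 13.14]{Is}. Here $\Irr_P(K)$ is the set of $P$-invariant irreducible characters of $K$.

\begin{thm}\label{glauberman}
Let a $p$-group $P$ act on a $p'$-group $K$, let $C=\cent KP$, and let $\theta\in\Irr_P(K)$.
\begin{enumerate}[(a)]
\item Exactly one irreducible constituent $\gamma_P(\theta)$ of $\theta_C$ has multiplicity prime to $p$, and $\gamma_P:\Irr_P(K)\to\Irr(C)$ is a bijection.
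\item If $E\nor P$, then $\gamma_P(\theta)=\gamma_{P/E}(\gamma_E(\theta))$.
\item If $P=\langle y\rangle$ and $\hat\theta$ is an extension of $\theta$ to $K\rtimes P$ with $o(\hat\theta)$ prime to $p$, then $\hat\theta(y)=\pm\gamma_P(\theta)(1)$.
\end{enumerate}
\end{thm}

By (a), $\gamma_P$ commutes with the automorphisms of $K\rtimes P$ that stabilize $P$. The next construction is standard.

\begin{lem}\label{cover}
Let $L\nor T$ and let $\xi\in\Irr(L)$ be $T$-invariant. There are a finite group $\hat T$ with $L\nor\hat T$, an epimorphism $\hat T\to T$ that is the identity on $L$ and has central kernel $Z$ of order $\xi(1)|L|$, and an extension $\hat\xi$ of $\xi$ to $\hat T$ with $o(\hat\xi)$ dividing $|L|$.

Write $\hat\xi_Z=\xi(1)\bar\lambda$, and identify $Z$ with $ZL/L$. If $L\le U\le T$ and $\hat U$ is the preimage of $U$, then $\beta\mapsto\hat\xi_{\hat U}\beta$ is a bijection $\Irr(\hat U/L\,|\,\lambda)\to\Irr(U|\xi)$.
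\end{lem}

\begin{proof}
Let $\mathcal X$ be a representation affording $\xi$. Let $\hat T$ be the group of pairs $(t,B)\in T\times{\rm GL}_{\xi(1)}(\mathbb C)$ such that
$$\det(B)^{|L|}=1\qquad\text{and}\qquad B\mathcal X(l)B^{-1}=\mathcal X(tlt^{-1})\ \text{ for all } l\in L.$$
Identify $l\in L$ with $(l,\mathcal X(l))$. The first projection is onto because $\xi$ is invariant. By Schur's lemma, its kernel consists of the scalars of order dividing $\xi(1)|L|$. The second projection affords $\hat\xi$. The last assertion is Gallagher's correspondence, since $Z$ is in the kernel of $\hat\xi_{\hat U}\beta$ exactly when $\beta$ lies over $\lambda$.
\end{proof}

In the rest of this section and in Section 4, we take $P\in\Syl_p(G)$ and $N=\norm GP$, and $Y$ is the set of \emph{all} picky elements of $G$ lying in $P$. The set $Y$ is $N$-invariant, and
\begin{equation}\label{ti}
y\in Y,\quad g\in G,\quad gyg^{-1}\in P\quad\Longrightarrow\quad g\in N,
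\end{equation}
because $y$ then lies in both $P$ and $g^{-1}Pg$.

\begin{lem}\label{picky}
Suppose that $T\le G$ meets $Y$, and let $Q=P\cap T$.
\begin{enumerate}[(a)]
\item We have $Q\in\Syl_p(T)$ and $\norm TQ=N\cap T$, and the elements of $Y\cap T$ are picky in $T$.
\item If $y\in Y$, $g\in G$ and $gyg^{-1}\in T$, then $g\in TN$.
\item If $\langle T,N\rangle\le H\le G$ and $\psi$ is a character of $T$, then $\psi^H(y)=(\psi_{N\cap T})^N(y)$ for all $y\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
A Sylow $p$-subgroup of $T$ containing an element of $Y$ must lie in $P$, so it equals $Q$. Together with \eqref{ti}, this gives (a). In (b), some $t\in T$ conjugates $gyg^{-1}$ into $Q$, and then $tg\in N$ by \eqref{ti}. For (c), recall that $\psi^H(y)$ is the sum of $\psi(gyg^{-1})$ over the cosets $Tg\subseteq H$ with $gyg^{-1}\in T$. By (b), these cosets have representatives in $N$. So we may sum over the corresponding cosets of $N\cap T$ in $N$ instead.
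\end{proof}

\begin{lem}\label{quotient}
Let $L\nor G$ and $y\in P$. If $y$ is picky in $G$, then $yL$ is picky in $G/L$. If $L$ is central, then the converse holds, and $N/L=\norm{G/L}{PL/L}$.
\end{lem}

\begin{proof}
Let $S\in\Syl_p(G)$. If $y$ is picky and $y\in SL$, then a Sylow $p$-subgroup of $SL$ containing $y$ must be $P$, so $SL=PL$. If $L$ is central, then $S$ is the only Sylow $p$-subgroup of $SL$. Hence $S\mapsto SL/L$ is injective, which gives the other assertions.
\end{proof}

Let $\mathcal A$ and $\mathcal B$ be sets of characters of two groups that both contain a set $X$. A \emph{matching on $X$} is a bijection $\chi\mapsto\chi^*$ from a subset of $\mathcal A$ onto a subset of $\mathcal B$ such that
\begin{itemize}
\item for each pair, $\chi(1)_p=\chi^*(1)_p$, and the restrictions of $\chi$ and $\chi^*$ to $X$ are equal or opposite;
\item the unpaired members of $\mathcal A$ and $\mathcal B$ vanish on $X$.
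\end{itemize}
We write $\mathcal A\sim_X\mathcal B$ if a matching exists. A matching restricts to a bijection between the characters that are not identically zero on $X$, so $\sim_X$ is transitive. A matching on $X$ is also a matching on each subset of $X$. Thus Theorem A amounts to $\Irr(G)\sim_Y\Irr(N)$.

\begin{lem}\label{clifford}
Let $L\nor G$ and $N\le H\le G$. Let $\Delta$ be a set of representatives of the $N$-orbits of those characters in $\Irr(L)$ that are fixed by some element of $Y$.
\begin{enumerate}[(a)]
\item If $L\le H$, then the sets $\Irr(H|\xi)$, for $\xi\in\Delta$, are pairwise disjoint, and all other irreducible characters of $H$ vanish on $Y$.
\item Let $\xi\in\Delta$, and let $\eta$ be an irreducible character of a normal subgroup of $H$. Put $T=G_\xi$ and $U=H_\eta$, and suppose that $N\cap T=N\cap U$. If $\Irr(T|\xi)\sim_{Y\cap T}\Irr(U|\eta)$, then $\Irr(G|\xi)\sim_Y\Irr(H|\eta)$.
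\end{enumerate}
\end{lem}

\begin{proof}
(a) Each $\chi\in\Irr(H)$ is induced from the stabilizer of an irreducible constituent of $\chi_L$. If $\chi(y)\ne0$ with $y\in Y$, then an $H$-conjugate of $y$ lies in this stabilizer. So $y$ fixes some irreducible constituent of $\chi_L$, and $\chi$ lies over a member of $\Delta$. If $\xi$ and $\xi^g$ both belong to $\Delta$, then $gyg^{-1}\in G_\xi$ for some $y\in Y$. By Lemma \ref{picky}(b), $g\in G_\xi N$, and so $\xi^g=\xi$.

(b) Transport the matching by the two Clifford correspondences. By Lemma \ref{picky}(c), the values on $Y$ of the induced characters are obtained from the values on $Y\cap T=Y\cap U$ by the same linear formula on both sides. Also, $|G:T|_p=|P:P\cap T|=|H:U|_p$ by Lemma \ref{picky}(a).
\end{proof}

\section{The Key result}

In this section we prove Theorem B, for an arbitrary prime $p$. Let $k$ be an algebraically closed field of characteristic $p$, and let $E$ be an elementary abelian $p$-group. Modules over group algebras are finite-dimensional left modules. Let
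$$R=k[\,t_g : g\in E\,]=\bigoplus_{n\ge0}R_n$$
be the polynomial ring in $|E|$ variables, graded by degree, and let $F$ be its field of fractions. Put
$$u=\sum_{g\in E}t_g(g-1)\in RE.$$
Since $E$ is abelian of exponent $p$, we have $u^p=0$. For a $kE$-module $M$, let $s(M)$ be the number of Jordan blocks of size less than $p$ of $u$ on $F\otimes_k M$. If $r_j$ is the rank of $u^j$ on this space, then there are $r_0-r_1$ blocks in all, and $r_{p-1}$ of them have size $p$. So
\begin{equation}\label{ranks}
s(M)=r_0-r_1-r_{p-1}.
\end{equation}

Ranks can be read from Hilbert series. If $w$ is a homogeneous $R$-endomorphism of $R\otimes M$, then
\begin{equation}\label{hilbert}
(1-z)^{|E|}\sum_{n\ge0}\dim_k\big(w(R_n\otimes M)\big)\,z^n
\end{equation}
is a polynomial whose value at $z=1$ is the rank of $w$ on $F\otimes M$. This follows from a finite graded free resolution of the image of $w$, which exists by Hilbert's syzygy theorem \cite[Theorem 1.13]{E}. In particular, the dimensions in \eqref{hilbert} determine the rank of $w$, and any common divisor of them divides it.

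\begin{lem}\label{jordan}
Let $M$ be a $kE$-module.
\begin{enumerate}[(a)]
\item The function $s$ is additive on direct sums, and $s(M)\ge1$ if $p\nmid\dim M$.
\item If $E$ permutes a basis of $M$, then $s(M)$ is the number of fixed basis vectors.
\item If $E$ acts on $\End_k(M)$ by conjugation, then $s(\End_k(M))\ge s(M)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear. In (b), we may assume that the basis is a single orbit of size greater than $1$. Then some $g\in E$ has no fixed point on it, so $(g-1)^{p-1}$ has rank $(\dim M)/p$. Since $g-1$ is a specialization of $u$, we have $r_{p-1}\ge(\dim M)/p$, and all blocks of $u$ have size $p$.

For (c), we compare $u$ with a second operator $\delta$ on $R\otimes\End_k(M)$. For a monomial $m\in R$ and $f\in\End_k(M)$, they are given by
\begin{align*}
u(m\otimes f)&=\sum_{g}t_gm\otimes(gfg^{-1}-f),\\
\delta(m\otimes f)&=\sum_{g}t_gm\otimes(gf-fg).
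\end{align*}
If $m=t_{g_1}\cdots t_{g_n}$, put $\bar m=g_1\cdots g_n\in E$ and $\sigma(m\otimes f)=m\otimes f\bar m$. Then $\sigma$ is a $k$-linear bijection that preserves degrees, and
$$\sigma u(m\otimes f)=\sum_g t_gm\otimes(gf-fg)\bar m=\delta\sigma(m\otimes f),$$
because $E$ is abelian. By \eqref{hilbert}, $u^j$ and $\delta^j$ have the same rank for every $j$. So $u$ and $\delta$ have the same Jordan form on $F\otimes\End_k(M)=\End_F(F\otimes M)$.

Now $\delta$ is the commutator with the operator $u$ of $F\otimes M$. Decompose $F\otimes M=\bigoplus J_i$ into Jordan blocks. Then $\End_F(F\otimes M)$ is the direct sum of the $\delta$-invariant spaces $\Hom_F(J_i,J_l)$. If $J_i$ and $J_l$ both have dimension less than $p$, then this space has dimension prime to $p$, so it contains a block of size less than $p$. There are $s(M)^2$ such pairs $(i,l)$.
\end{proof}

\begin{pro}\label{elementary}
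Theorem B holds when $P=E$ is elementary abelian.
\end{pro}

\begin{proof}
Put $H=\norm GE$, $D=\cent KE=K\cap H$ and $\eta=\gamma_E(\theta)$. Then $\eta$ is $H$-invariant. For $p'$-groups, we identify ordinary characters with Brauer characters.

Each $\tau\in\Irr_E(K)$ extends to $KE$. Reducing an extension modulo $p$, we obtain a $k[KE]$-module $V_\tau$ whose restriction to $K$ is simple and affords $\tau$. For $\tau=\theta$ we use an extension to $G$, so that $V_\theta$ is a $kG$-module.

Write $\tau'=\gamma_E(\tau)$, and let $M_\tau$ be the $\tau'$-homogeneous component of the restriction of $V_\tau$ to $D$. As $E$ centralizes $D$, this is a $kE$-direct summand of $V_\tau$. Moreover $M_\tau\cong W\otimes\Hom_{kD}(W,V_\tau)$, where $W$ affords $\tau'$ and $E$ acts on the second factor. That factor has dimension $[\tau_D,\tau']$, which is prime to $p$. By Lemma \ref{jordan}(a),
$$s(V_\tau)\ge s(M_\tau)\ge\tau'(1).$$
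The algebras $\End_k(V_\tau)$ are distinct simple components of the semisimple algebra $kK$. So their sum is a direct summand of $kK$ for the conjugation action of $E$. This action permutes the basis $K$, with fixed points $D$. Lemma \ref{jordan} and Theorem \ref{glauberman}(a) now give
$$|D|=s(kK)\ \ge\ \sum_\tau s(V_\tau)^2\ \ge\ \sum_\tau s(M_\tau)^2\ \ge\ \sum_\tau\tau'(1)^2=|D|.$$
Equality holds throughout. Thus $M=M_\theta$, which is a $kH$-module because $\eta$ is $H$-invariant, satisfies
\begin{equation}\label{one}
s(M)=\eta(1).
\end{equation}

Let $q\ne p$ be a prime and $A/D\in\Syl_q(H/D)$, so that $A$ is a $p'$-group. Suppose that $\eta$ does not extend to $A$. Then all characters in $\Irr(A|\eta)$ have degree divisible by $q\eta(1)$. Let $A$ act on $R$ by $a\cdot t_g=t_{aga^{-1}}$, and diagonally on $R\otimes M$. This action commutes with $u$, and $D$ acts trivially on $R$. Hence each $u^j(R_n\otimes M)$ is a $kA$-module all of whose constituents lie over $\eta$, and its dimension is divisible by $q\eta(1)$. By \eqref{hilbert} and \eqref{ranks}, $q\eta(1)$ divides $s(M)$. This contradicts \eqref{one}, so $\eta$ extends to $A$.

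Finally, view $\eta$ as a character of $DE/E\cong D$. For $q\ne p$, it extends to $AE/E\cong A$, which is the preimage in $H/E$ of a Sylow $q$-subgroup of $H/DE$. For $q=p$, the corresponding extension exists by coprimeness. Therefore $\eta$ extends to $H/E$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We use induction on $|P|$, the case $P=1$ being trivial. Let $E=\Omega_1(\mathbf Z(P))$ and $H=\norm GE$, so that $\norm GP\le H$. By Proposition \ref{elementary}, $\gamma_E(\theta)$, viewed as a character of $\cent KE E/E$, extends to $H/E$. Apply the inductive hypothesis to this character and the $p$-subgroup $P/E$ of $H/E$. By Theorem \ref{glauberman}(b), we find that $\gamma_P(\theta)$ extends to $\norm{H/E}{P/E}=\norm GP/E$, with $P/E$ in the kernel.
\end{proof}

\section{Proof of Theorem A}

From now on $p$ is odd, and $P$, $N$ and $Y$ are as in Section 2. Recall that $G$ has \emph{$p$-length at most one} if $KP\nor G$ for some normal $p'$-subgroup $K$, or equivalently for $K=\mathbf O_{p'}(G)$. This property passes to subgroups. It also passes to central extensions, since a group with a central Sylow $p$-subgroup has a normal $p$-complement.

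\begin{thm}\label{lengthone}
Suppose that $G$ has $p$-length at most one. If $W\le\mathbf Z(G)$ and $\mu\in\Irr(W)$, then $\Irr(G|\mu)\sim_Y\Irr(N|\mu)$.
\end{thm}

\begin{proof}
We may assume that $Y\ne\emptyset$. Let $K=\mathbf O_{p'}(G)$ and $C=\cent KP=K\cap N$. By the Frattini argument, $G=KN$. If $y\in Y$, then $\cent Ky=C$ by \eqref{ti}. By Theorem \ref{glauberman}(a), $\langle y\rangle$ and $P$ fix equally many irreducible characters of $K$, hence the same ones, and $\gamma_{\langle y\rangle}=\gamma_P$. So the set $\Delta$ of Lemma \ref{clifford}, taken for $L=K$, represents the $N$-orbits on $\Irr_P(K)$. Therefore $\gamma_P(\Delta)$ represents the $N$-orbits on $\Irr(C)$, and $\Irr(N)$ is the disjoint union of the sets $\Irr(N|\gamma_P(\theta))$ for $\theta\in\Delta$.

Fix $\theta\in\Delta$, and put $\varphi=\gamma_P(\theta)$, $T=G_\theta$ and $U=N_\varphi=N\cap T$. Then $P\le U$ and $T=KU$. Lemma \ref{cover}, applied to $K\nor T$ and $\theta$, gives $\hat T$, $Z$, $\hat\theta$ and $\lambda$, with $|Z|$ and $o(\hat\theta)$ prime to $p$. The preimage of $P$ is $\hat P\times Z$ with $\hat P\cong P$, and the preimage of $U$ is $\hat U=\norm{\hat T}{\hat P}$.

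The character $\theta\times\bar\lambda$ of $K\times Z$ extends to $\hat\theta$, and its $\hat P$-Glauberman correspondent is $\varphi\times\bar\lambda$. By Theorem B, the latter has an extension $\hat\varphi\in\Irr(\hat U)$ with $\hat P$ in its kernel. Since $\hat T/K\cong\hat U/C$, Gallagher's correspondence shows that
\begin{equation}\label{bijection}
\hat\theta\beta\longmapsto\hat\varphi\beta_{\hat U}\qquad\big(\beta\in\Irr(\hat T/K\,|\,\lambda)\big)
\end{equation}
is a bijection $\Irr(T|\theta)\to\Irr(U|\varphi)$. It preserves $p$-parts of degrees, because $K$ is a $p'$-group.

Let $y\in Y$, and let $\hat y$ be its preimage in $\hat P$. By Theorem \ref{glauberman}(c), there is a sign $\epsilon$ with
$$\hat\theta(\hat y)=\epsilon\varphi(1)=\epsilon\hat\varphi(\hat y).$$
This value is an integer and $\hat y$ is a $p$-element, so
\begin{equation}\label{sign}
\epsilon\varphi(1)\equiv\theta(1)\pmod p.
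\end{equation}
As $p$ is odd and does not divide $\varphi(1)$, the sign $\epsilon$ does not depend on $y$. Thus \eqref{bijection} is a matching on $Y$. Lemma \ref{clifford} now yields a matching on $Y$ between $\Irr(G)$ and $\Irr(N)$, which pairs characters over $\theta$ with characters over $\gamma_P(\theta)$.

Discard the pairs that vanish on $Y$. It remains to see that any other pair $\chi,\chi^*$ lies over a single character of $W=W_p\times W_{p'}$. This is true for $W_{p'}$, because $W_{p'}\le C$ and $\gamma_P(\theta)$ lies under $\theta$. Now choose $y\in Y$ with $\chi(y)\ne0$. If $w\in W_p$, then $w$ lies in every Sylow $p$-subgroup, so $wy\in Y$. Hence $\chi(wy)/\chi(y)=\chi^*(wy)/\chi^*(y)$, which proves it for $W_p$.
\end{proof}

\begin{thm}\label{step}
If $L\nor G$ and $G/L$ has $p$-length at most one, then $\Irr(G)\sim_Y\Irr(LN)$.
\end{thm}

\begin{proof}
Let $H=LN$, and let $\xi\in\Irr(L)$ be fixed by some element of $Y$. Put $T=G_\xi$ and $U=H_\xi=L(N\cap T)$. By Lemma \ref{clifford}, it suffices to show that $\Irr(T|\xi)\sim_{Y\cap T}\Irr(U|\xi)$. By Lemma \ref{picky}(a), $Q=P\cap T$ is a Sylow $p$-subgroup of $T$, and $U/L$ is the normalizer of $QL/L$ in $T/L$.

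Apply Lemma \ref{cover} to $L\nor T$ and $\xi$. The group $\Gamma=\hat T/L$ is a central extension of $T/L$, so it has $p$-length at most one. Let $\hat Q$ be the unique Sylow $p$-subgroup of the preimage of $Q$ in $\hat T$. Then $\hat QL/L\in\Syl_p(\Gamma)$, and its normalizer is $\hat U/L$ by Lemma \ref{quotient}. For each $y\in Y\cap T$, choose a preimage $\hat y\in\hat Q$. Since $y$ is picky in $T$, Lemma \ref{quotient} shows that $\hat y$ is picky in $\hat T$, and then that $\hat yL$ is picky in $\Gamma$.

By Theorem \ref{lengthone}, there is a matching $\beta\mapsto\beta^*$ between $\Irr(\Gamma|\lambda)$ and $\Irr(\hat U/L\,|\,\lambda)$ on the set of these elements $\hat yL$. As a character of $T$, the product $\hat\xi\beta$ has degree $\xi(1)\beta(1)$ and takes the value $\hat\xi(\hat y)\beta(\hat yL)$ at $y$. The same formulas hold for $U$. By Lemma \ref{cover}, $\hat\xi\beta\mapsto\hat\xi_{\hat U}\beta^*$ is the required matching.
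\end{proof}

\begin{proof}[Proof of Theorem A]
We show that $\Irr(G)\sim_Y\Irr(N)$ by induction on $|G|$. We may assume that $P$ is not normal in $G$. Choose $L\nor G$ maximal such that $LP$ is not normal in $G$, and let $K/L$ be a chief factor of $G$. Then $KP\nor G$, so $KP\ne LP$ and $K/L$ is not a $p$-group. Since $G$ is $p$-solvable, $K/L$ is a $p'$-group, and so $G/L$ has $p$-length at most one.

The subgroup $H=LN$ is proper, because it normalizes $LP$. Also, $\norm HP=N$, and the elements of $Y$ are picky in $H$. By Theorem \ref{step} and the inductive hypothesis,
$$\Irr(G)\sim_Y\Irr(H)\sim_Y\Irr(N).\qedhere$$
\end{proof}

The hypothesis that $p$ is odd was used only once, to deduce from \eqref{sign} that the sign is the same for all picky elements. The example at the end of \cite{MNR} shows that this step fails for $p=2$, and we make no claim about Theorem A for that prime.

\begin{thebibliography}{MNR}

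\bibitem[A]{A} J. L. Alperin, The main problem of block theory, in \emph{Proceedings of the Conference on Finite Groups (Park City, Utah, 1975)}, Academic Press, New York, 1976, 341--356.

\bibitem[BP]{BP} D. Benson and J. Pevtsova, A realization theorem for modules of constant Jordan type and vector bundles, \emph{Trans. Amer. Math. Soc.} \textbf{364} (2012), 6459--6478.

\bibitem[D]{D} E. C. Dade, A correspondence of characters, in \emph{The Santa Cruz Conference on Finite Groups}, Proc. Sympos. Pure Math. \textbf{37}, Amer. Math. Soc., Providence, 1980, 401--403.

\bibitem[E]{E} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, New York, 1995.

\bibitem[FPS]{FPS} E. M. Friedlander, J. Pevtsova and A. Suslin, Generic and maximal Jordan types, \emph{Invent. Math.} \textbf{168} (2007), 485--522.

\bibitem[Is]{Is} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

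\bibitem[L]{L} F. Ladisch, Character correspondences induced by magic representations, arXiv:1004.4538.

\bibitem[Mo]{Mo} A. Moret\'o, Alperin's main problem of block theory, arXiv:2605.11988.

\bibitem[MNR]{MNR} A. Moret\'o, G. Navarro and N. Rizo, Character values of $p$-solvable groups on picky elements, arXiv:2506.11670.

\bibitem[Pu]{Pu} L. Puig, Local extensions in endo-permutation modules split: a proof of Dade's theorem, in \emph{S\'eminaire sur les groupes finis III}, Publ. Math. Univ. Paris VII \textbf{25} (1986), 199--205.

\bibitem[S]{S} G. A. L. Souza, Subnormalizers and character correspondences in $p$-solvable groups, arXiv:2605.22669.

\bibitem[T]{T} A. Turull, Above the Glauberman correspondence, \emph{Adv. Math.} \textbf{217} (2008), 2170--2205.

\bibitem[W]{W} W. W. Wheeler, The generic module theory, \emph{J. Algebra} \textbf{183} (1996), 205--228.

\end{thebibliography}

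\end{document}
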